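# Linked arcs and the presentation of the mapping class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wajnryb's presentation of the mapping class group of an oriented surface with at most one boundary component. The generators are added one at a time, using the Birman exact sequence and a complex of linked arcs. Simple connectivity of this complex follows from an elementary surgery, and its triangles correspond to braid relations. The same complex gives a short proof of the Hatcher–Thurston theorem on cut systems.

## 1 Introduction

For a compact connected oriented surface $S$, let $\mathcal M(S)$ be the group of isotopy classes of orientation preserving homeomorphisms that are the identity on $\partial S$. If $S=S_{g,r}$ has genus $g$ and $r$ boundary components, we write $\mathcal M_{g,r}$. Our subject is Wajnryb's presentation of $\mathcal M_{g,1}$ and $\mathcal M_{g,0}$.

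In 1980 Hatcher and Thurston [10] used Cerf theory to prove that the cut-system complex is simply connected, and obtained from it a method for presenting these groups. Harer [6] made the method explicit, and Wajnryb [16] reduced the result to a few relations. In [17] Wajnryb gave a complete elementary proof. It consists of a long analysis of paths of cut systems, a presentation of a vertex stabilizer through the pure braid group, and an extensive calculation removing superfluous relations. Benvenuti [1] and Hirose [12] later replaced cut systems by complexes of curves. They rely on the connectivity theorems for those complexes and treat low genus separately. Hirose's derivation of Gervais's presentation [5] again requires long calculations with words.

The proof below adds one curve of a chain at a time. The stabilizer of a vertex and the stabilizer of an edge are then the two groups just treated, and every 2-cell asks for a braid relation. We assume no connectivity theorem, no presentation in low genus, and not even that Dehn twists generate.

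The closest earlier work is that of Harr, Vistrup and Wahl [8] on homological stability. They use the same sequence of surfaces, and a complex of "disordered" arcs whose connectivity they deduce from a theorem of Harer [7]. For $S_{g,1}$ their complex is simply connected when $g\ge4$, but not when $g=3$. Ours also admits triangles whose three arcs together separate the surface. This makes it simply connected in every genus, for a direct reason, and the extra triangles account for the relations (M2) and (M3) below.

Several other ingredients are borrowed. The surgery in Lemma 6 is Hatcher's [9], and the covering in Section 3.3 is a case of the standard method of [10, 2]. The Birman sequence is used to add boundary components in [5, 12, 13]. Formulas (2) contain a braid action of Wada [15], and Lemma 12 is the calculation behind the splitting of Artin groups of type $D$ [14, 3]. The tethers in Section 6 come from [11].

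Section 2 treats the complex. Sections 3 and 4 prove the presentation of $\mathcal M_{g,1}$, Section 5 deals with closed surfaces, and Section 6 with cut systems.

**Definition 1.** We write $T_\alpha$ for the right Dehn twist along a simple closed curve $\alpha$. Maps are composed from right to left, and $f*h=fhf^{-1}$. Elements $f,h$ are *braided* if $fhf=hfh$. A *chain* is a sequence of curves in which consecutive curves meet once and all other pairs are disjoint.

Let $\gamma_1,\dots,\gamma_{2g}$ be a chain in $S_{g,1}$. For $g\ge2$ let $\beta,\beta'$ be the boundary curves of a regular neighbourhood of $\gamma_1\cup\gamma_2\cup\gamma_3$. Put $c_i=T_{\gamma_i}$ and $b=T_\beta$. In the notation of [17], $c_1=b_1$, $c_{2i}=a_i$, $c_{2i+1}=e_i$ and $b=b_2$. Define

$$t_i=c_{2i+1}c_{2i}c_{2i+2}c_{2i+1},\qquad d_{1,2}=(c_4c_3c_2c_1)^{-1}*b,\qquad d_{1,3}=t_2*d_{1,2},\qquad d_{2,3}=t_1*d_{1,3},$$

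$$d_2=d_{1,2},\qquad d_i=(bc_4c_3c_1^{-1}t_2\cdots t_{i-1})*d_{i-1}\quad(3\le i\le g).$$

**Theorem 1.** *For $g\ge3$ the group $\mathcal M_{g,1}$ has generators $b,c_1,\dots,c_{2g}$ and the following defining relations.*

(M1) *The pairs $c_i,c_{i+1}$ and the pair $b,c_4$ are braided. All other pairs of generators commute.*

(M2) $(c_1c_2c_3c_4)^5=b\,c_4c_3c_2c_1^2c_2c_3c_4\,b$.

(M3) $d_3c_2c_4c_6=d_{1,2}d_{1,3}d_{2,3}$.

**Theorem 2.** *The group $\mathcal M_{2,1}$ has generators $b,c_1,\dots,c_4$ and defining relations* (M1) *and* (M2).

**Theorem 3.** *For $g\ge2$ the group $\mathcal M_{g,0}$ is the quotient of $\mathcal M_{g,1}$ by*

(M4) $[c_1c_2\cdots c_{2g}c_{2g}\cdots c_2c_1,\ d_g]=1$.

**Theorem 4.** *The cut-system complex of $S_{g,r}$, $g\ge1$, is connected and simply connected.*

We use the following textbook facts, all found in Chapters 1–5 of [4].

- **(F1)** Homotopic essential simple curves, or arcs, are isotopic. Two systems of curves and arcs with the same intersection pattern and matching complements differ by a mapping class. The stabilizer of a system of disjoint proper arcs is the mapping class group of the surface cut along them.
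- **(F2)** $f*T_\alpha=T_{f(\alpha)}$. Twists along disjoint curves commute. If $\alpha,\alpha'$ meet once, their twists are braided and $T_\alpha T_{\alpha'}(\alpha)=\alpha'$.
- **(F3)** *Chain relation.* $(c_1c_2c_3)^4=T_\beta T_{\beta'}$.
- **(F4)** *Lantern relation.* In a sphere with four holes, join three of the holes in pairs by three disjoint arcs. Each arc, with the holes at its ends, is surrounded by an *inner curve*. The product of the three inner twists, in one of the two cyclic orders, equals the product of the four boundary twists.
- **(F5)** *Birman sequence.* Let $S'$ be obtained from $S$ by capping a boundary curve $\partial_0$, and suppose $\chi(S')<0$. Then $\mathcal M(S)\to\mathcal M(S')$ is onto, and its kernel is a central extension of $\pi_1(S')$ by $\langle T_{\partial_0}\rangle\cong\mathbb Z$. If $\alpha,\alpha',\partial_0$ bound a pair of pants, then $T_\alpha T_{\alpha'}^{-1}$ lies in the kernel and projects to a core loop of the annulus between $\alpha$ and $\alpha'$ in $S'$.

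## 2 Linked-arc complex

In this section $S$ has genus $g\ge1$ and nonempty boundary, and $p\in\partial S$. Homology classes are taken mod 2, in the closed surface obtained by capping $S$.

An *arc* is a nonseparating simple loop based at $p$ and otherwise lying in the interior of $S$. It is considered up to isotopy fixing $p$. A simple loop is nonseparating exactly when its homology class is nonzero. Arcs are *disjoint* if they can be drawn to meet only at $p$. Geodesic representatives, for a hyperbolic metric with geodesic boundary, minimize all intersection numbers at once. In particular, pairwise disjoint arcs can be drawn disjoint simultaneously.

The ends of a family of disjoint arcs are linearly ordered at $p$. The gaps between consecutive ends, together with the two gaps next to $\partial S$, are called *sectors*.

**Definition 2.** Disjoint arcs $x,y$ are *linked* if their ends alternate, or equivalently if $[x]\cdot[y]=1$. We write $x<y$ if the ends come in the order $x,y,x,y$. Let $Y$ be the 2-complex whose vertices are the arcs, and whose edges and triangles are the pairs and triples of disjoint arcs. Let $L\subset Y$ consist of all vertices, the linked pairs, and the pairwise linked triples.

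**Theorem 5.** *The complex $L$ is connected and simply connected.*

We prove this first for $Y$, and then retract $Y$ onto $L$.

**Lemma 6.** *The complex $Y$ is connected and simply connected.*

*Proof.* Fix an arc $a$. Take a closed edge-path and represent its vertices by geodesics. If every vertex is equal to or disjoint from $a$, the path contracts to $a$.

Otherwise follow $a$ from $p$ to the first point $q$ where it crosses a vertex $y$ of the path. This segment of $a$ forms two simple loops with the two parts into which $q$ divides $y$. Their classes add up to $[y]\ne0$, so one of them is an arc $y'$.

After a small push, $y'$ is disjoint from $y$ and from the two neighbours of $y$ in the path, and it crosses $a$ fewer times than $y$ does. Replacing $y$ by $y'$ is therefore a homotopy which lowers the total number of crossings with $a$. Induction contracts the path. The same surgery, applied repeatedly to a single vertex, joins it to $a$. ∎

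To describe the ends of disjoint arcs, close up the linear order to a circle and join the two ends of each arc by a chord. Two sectors in the same component of the cut surface can be joined by a simple loop. This loop is linked with exactly those arcs whose chords separate the two sectors.

**Lemma 7.** (a) *Given two or three disjoint, pairwise unlinked arcs, there is an arc disjoint from all of them and linked with at least two.*

(b) *Given three disjoint arcs of which exactly one pair is linked, there is an arc linked with all three.*

*Proof.* (a) The chords divide the disk into regions, and the sectors of one region lie on one boundary circle of the cut surface. Suppose the statement fails. Then two regions in the same component are separated by at most one chord.

Each given arc $x$ is nonseparating, so some component contains regions on both sides of the chord of $x$. These must be the two regions adjacent to that chord. Since this holds for every chord, the cut surface is connected. But some two regions are separated by two chords, a contradiction.

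(b) Let $x,y$ be the linked pair and $w$ the third arc. The class $[w]$ is nonzero and orthogonal to $[x]$ and $[y]$. So the three classes are independent and the cut surface is connected. The ends of $x$ and $y$ divide the circle into four intervals, one of which contains both ends of $w$. Join a sector between the ends of $w$ in that interval to a sector in the opposite interval. ∎

**Lemma 8.** *If $x,y$ are disjoint and unlinked, the arcs linked with both span a connected subgraph of $L$.*

*Proof.* Let $A$ and $B$ be the two regions separated by both chords. The arcs in question are those that avoid $x,y$ and have one end in $A$ and one in $B$.

Let $z,z'$ be two of them. If they cross, follow $z$ from $A$ to its first crossing with $z'$, and then follow $z'$ to $B$. The result is an arc of the same kind, disjoint from $z'$, which crosses $z$ fewer times than $z'$ does. By induction we may assume that $z,z'$ are disjoint. We may also assume that they are distinct and unlinked.

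One of $x,y$, say $y$, has no end of the other between its own ends. Between the ends of $y$ lie one end of $z$ and one of $z'$. Suppose that the end of $z$ comes first. Slide this end along $y$. We get an arc $z''$ disjoint from $x,y,z,z'$, with $[z'']=[z]+[y]$. This class has intersection number 1 with each of $x,y,z,z'$. Hence $z,z'',z'$ is a path in the subgraph. ∎

*Proof of Theorem 5.* Send every unlinked edge $xy$ of $Y$ to a path $x,z,y$ in $L$, where $z$ is given by Lemma 7(a). Two linked choices $z,z'$ give homotopic paths, through the triangles $xzz'$ and $yzz'$. By Lemma 8 all choices give homotopic paths.

We claim that the boundary of each triangle of $Y$ goes to a null-homotopic path in $L$. For three linked edges this is the definition of $L$. For two linked edges it is the independence just proved. For one linked edge, cone the triangle to the arc of Lemma 7(b); each of the three new triangles has at least two linked edges. For no linked edge, cone it to the arc of Lemma 7(a); each new triangle has at least one linked edge.

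Thus $L$ is a retract of $Y$, and Lemma 6 applies. ∎

## 3 A presentation of $\mathcal M_{g,1}$

### 3.1 The curves and the relations

Let $S=S_{g,1}$, $\Gamma=\mathcal M(S)$ and $n=2g+1$. Orient every arc from its first end to its second, and regard it as an element of $\pi_1(S,p)$.

We write $\langle z\rangle$ for the curve freely homotopic to a loop $z$, and $T_z$ for the twist along it. If $z$ is an arc, we draw $\langle z\rangle$ by pushing $z$ to the side of the sectors between its ends. For one of the two directions of the order at $p$, which we now fix, the following rule holds for every arc $y\neq z$ disjoint from $z$:

> **(1)** $T_z$ multiplies $y$ on the left by $z$ if the first end of $y$ lies between the ends of $z$. It multiplies $y$ on the right by $z^{-1}$ if the second end does. It makes no other change.

Here is a model of $S$. Identify opposite sides of a regular $2n$-gon with centre $p$. The $n$ segments joining midpoints of opposite sides become loops, which cut the closed surface into two disks. Remove a small open disk from one of these, with $p$ on its boundary. We obtain $S$ with pairwise linked arcs $x_1<\dots<x_n$. The first $2g$ of them form a basis of $\pi_1(S,p)$.

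For $i<j$ with $j-i$ odd, put
$$z_{i,j}=x_i^{-1}x_{i+1}x_{i+2}^{-1}\cdots x_j .$$
This is a diagonal of one of the two disks, chosen by the parity of $i$. It is an arc disjoint from all $x_k$, and its ends enclose just the second ends of $x_i,\dots,x_j$. We have $z_{1,2g}=x_n$. In the same way, $x_ix_{i+1}^{-1}\cdots x_j^{-1}$ is an arc enclosing just their first ends.

The curves $\gamma_i=\langle z_{i,i+1}\rangle$ form a chain. The two arcs just described give the two boundary curves of a neighbourhood of $\gamma_i\cup\dots\cup\gamma_{j-1}$. We take $\beta=\langle z_{1,4}\rangle$. By (1),
$$c_i(x_i)=x_ix_{i+1}^{-1}x_i,\qquad c_i(x_{i+1})=x_i,\qquad b(x_k)=x_kz_{1,4}^{-1}\quad(k\le4),\tag{2}$$
and the remaining $x_k$ are fixed in each case. In particular $c_k\cdots c_1$ takes $x_{i+1}$ to $x_i$ for $i\le k$.

**Lemma 9.** *In the presence of* (M1), *relation* (M2) *holds if and only if $b'=(c_1c_2c_3)^4b^{-1}$ is braided with $c_4$.*

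*Proof.* Let $D_k=(c_1\cdots c_{k-1})^k$ be the full twist, which commutes with $c_1,\dots,c_{k-1}$. Let $\theta=c_4c_3c_2c_1^2c_2c_3c_4$. In the braid group we have
$$\theta=D_5D_4^{-1}=c_4D_4c_4D_3^{-1}.$$
Also $D_4=bb'$, and $b$ commutes with $D_3$ and $D_4$. So (M2) says that $b'=\theta*b=D_5*b$. If this holds, then $b'$ is braided with $D_5*c_4=c_4$. Conversely, if $b'$ is braided with $c_4$, then
$$\theta*b=(c_4b'bc_4)*b=(c_4b')*c_4=b'.\qquad∎$$

**Lemma 10.** *Relations* (M1)–(M3) *hold in $\Gamma$, and $d_i$ is the twist along $\delta_i=\langle z_{2,2i+1}\rangle$.*

*Proof.* Relation (M1) follows from (F2). By (F3), $b'=T_{\beta'}$. Since $\beta'$ meets $\gamma_4$ once, Lemma 9 gives (M2).

Put $u_i=z_{2i,2i+1}$, so that $\delta_i=\langle u_1\cdots u_i\rangle$. By (2), $c_4c_3c_2c_1(\delta_2)=\beta$, so $d_2=T_{\delta_2}$. Again by (2), $t_i$ acts on the $u_j$ as the Artin generator
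$$h_i:\quad u_i\mapsto u_iu_{i+1}u_i^{-1},\qquad u_{i+1}\mapsto u_i,$$
fixing the other $u_j$. Hence $t_2\cdots t_{i-1}$ takes $\delta_{i-1}$ to $\langle u_1u_2Ru_2^{-1}\rangle$, where $R=u_3\cdots u_i$.

Write $k$ for $x_k$, $\bar k$ for $x_k^{-1}$, and $\sim$ for conjugacy. Then
$$\bar23\bar45R\bar54\ \xrightarrow{c_1^{-1}}\ \bar21\bar23\bar45R\bar54\ \xrightarrow{c_3}\ \bar21\bar23\bar45R\bar53\ \xrightarrow{c_4}\ \bar21\bar23\bar45R\bar43,$$
$$\bar21\bar23\bar45R\bar43\ \sim\ 3\bar21\bar23\bar45R\bar4\ \xrightarrow{b}\ 3\bar21\cdot\bar23\bar45R\cdot\bar12\bar3\ \sim\ u_1u_2R .$$
By induction $d_i=T_{\delta_i}$.

A neighbourhood of $u_1\cup u_2\cup u_3$ is a sphere with four holes, bounded by $\gamma_2,\gamma_4,\gamma_6,\delta_3$. The elements $d_{1,2},d_{1,3},d_{2,3}$ are the twists along its inner curves $\langle u_1u_2\rangle$, $\langle u_1u_2u_3u_2^{-1}\rangle$, $\langle u_2u_3\rangle$. Their product acts on $u_1,u_2,u_3$ as
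$$h_1^2\cdot h_2h_1^2h_2^{-1}\cdot h_2^2=(h_1h_2)^3,$$
that is, by conjugation by $u_1u_2u_3$, as $d_3$ does. So this is the correct cyclic order in (F4), and (M3) holds. ∎

For $m\ge2$ let $F_m$ be a regular neighbourhood of a chain $\gamma_1,\dots,\gamma_{m-1}$, and let $F_1$ be a disk. Thus $F_{2g+1}=S_{g,1}$ and $F_{2g+2}=S_{g,2}$. The hyperelliptic involution of $F_m$ preserves each $\gamma_i$ and exchanges $\beta$ and $\beta'$, so it does not matter which of the two is called $\beta$.

Let $G_m$ be the abstract group with generators $c_1,\dots,c_{m-1}$, together with $b$ if $m\ge4$. Its relations are those among (M1)–(M3) that involve only these generators. Lemma 10 gives a homomorphism $\pi\colon G_m\to\mathcal M(F_m)$.

**Theorem 11.** *The map $\pi\colon G_m\to\mathcal M(F_m)$ is an isomorphism for every $m$.*

Theorems 1 and 2 are the cases of odd $m\ge5$. The statement is clear for the disk $F_1$ and the annulus $F_2$, and we proceed by induction.

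Cutting $S=F_n$ along $x_n$ leaves $F_{n-1}$, and cutting along $x_n$ and $x_{n-1}$ leaves $F_{n-2}$. So the stabilizers of $x_n$ and of the pair $x_{n-1},x_n$ are $\mathcal M(F_{n-1})$ and $\mathcal M(F_{n-2})$. By (F1), $\Gamma$ is transitive on arcs and on pairs $y<z$.

### 3.2 Adding a boundary component

Assume Theorem 11 for $m\le n=2g+1$, and put $G=G_{n+1}$.

We obtain $F_{n+1}$ from $S$ by widening $p$ to a short boundary interval and attaching a band at its two ends. This creates a small boundary curve $\partial_0$. Every arc $y$ closes up over the band to a curve $\hat y$, and $\gamma_n=\hat x_n$. The curves $\langle y\rangle,\hat y,\partial_0$ bound a pair of pants. If $g=1$ we take $\beta=\partial_0$.

Capping $\partial_0$ gives a retraction $\mathcal M(F_{n+1})\to\Gamma$, whose kernel we call $K$. In particular $\Gamma=G_n$ is a subgroup of $G$.

By (M1), $c_n$ commutes with the stabilizer $G_{n-1}$ of $x_n$. So for an arc $y=f(x_n)$, with $f\in\Gamma$, the elements
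$$s_y=f*c_n,\qquad P_y=T_ys_y^{-1}$$
of $G$ are well defined. They satisfy $f*P_y=P_{f(y)}$ for all $f\in\Gamma$. The element $\pi(P_y)=T_yT_{\hat y}^{-1}$ lies in $K$ and projects to $y^{\pm1}\in\pi_1(S)$. Write $P_k$ for $P_{x_k}$.

**Lemma 12.** *If $y<z$, then $T_z*P_y=P_yP_z^{-1}$.*

*Proof.* We may assume that $y=x_{n-1}$ and $z=x_n$. Put $a=T_z$, $s=c_n$ and $e=c_{n-1}$. Then $e$ is braided with both $a$ and $s$, and $P_y=e*P_z=eas^{-1}e^{-1}$. Hence
$$P_ys=ea(s^{-1}e^{-1}s)=(eae)s^{-1}e^{-1}=aP_y,$$
and so $aP_ya^{-1}=P_ysa^{-1}=P_yP_z^{-1}$. ∎

Consequently $T_{z_{i,j}}$ multiplies $P_i,\dots,P_j$ on the right by $P_{z_{i,j}}^{-1}$, and commutes with the other $P_k$. Since $c_i(x_{i+1})=x_i$, it follows that $P_{z_{i,i+1}}=P_i^{-1}P_{i+1}$.

For $g=1$ put $\zeta=b$. For $g\ge2$ put $u=z_{1,2}$, $v=z_{3,4}$, $w=uv=z_{1,4}$, and
$$\zeta=P_uP_vP_w^{-1}=P_1^{-1}P_2P_3^{-1}P_4P_w^{-1}.$$

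**Lemma 13.** *The element $\zeta$ commutes with $\Gamma$ and with all $P_y$, and $\pi(\zeta)=T_{\partial_0}^{\pm1}$.*

*Proof.* For $g=1$ this is (M1). Let $g\ge2$. By (F3), $\Gamma$ is generated by the $c_i$ and $b'$. Each of these commutes with $\zeta$:

- The twists $c_1$, $c_3$ and $c_i$ for $i\ge5$ fix $u,v,w$. So does $b'$, which multiplies $x_1,\dots,x_4$ on the left by one and the same loop.
- The twist $c_2$ commutes with $P_1$, $P_2P_3^{-1}$, $P_4$ and $P_w$.
- The twist $c_4$ commutes with $P_1,P_2,P_3$. It multiplies both $P_4$ and $P_w$ on the right by $P_{z_{4,5}}^{-1}$, because $x_4<z_{4,5}$ and $w<z_{4,5}$.

So $\zeta$ commutes with $\Gamma$. Now $b=T_w$ multiplies $P_1,\dots,P_4$ on the right by $P_w^{-1}$, which gives $\zeta=b*\zeta=P_w*\zeta$. Thus $\zeta$ commutes with $P_w$, and hence with all its $\Gamma$-conjugates $P_y$.

The curves $\langle u\rangle,\langle v\rangle,\hat w,\partial_0$ bound a sphere with four holes, with inner curves $\hat u,\hat v,\langle w\rangle$. By (F4),
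$$\pi(\zeta)=T_uT_vT_{\hat w}\,(T_wT_{\hat v}T_{\hat u})^{-1}=T_{\partial_0}^{-1}.$$
The cyclic order used here is the correct one. Otherwise $\pi(\zeta)$ would project to a conjugate of a commutator of $u^{\pm1}$ and $v^{\pm1}$, whereas it projects to a central element of the free group $\pi_1(S)$. ∎

**Proposition 14.** *Theorem 11 holds for $m=n+1$.*

*Proof.* Let $N\subset G$ be generated by $\zeta,P_1,\dots,P_{2g}$. By Lemma 13 and (F5), $\pi$ maps the central subgroup $\langle\zeta\rangle$ of $N$ isomorphically onto $\langle T_{\partial_0}\rangle$. It maps the generators $P_1,\dots,P_{2g}$ of $N/\langle\zeta\rangle$ to a free basis of $K/\langle T_{\partial_0}\rangle$. So $\pi$ maps $N$ isomorphically onto $K$.

For $1\le k<g$, the arcs $z_{1,2k}$ and $z_{2k+1,2k+2}$ have their ends in the same order as $u,v$, and their classes are independent. By (F1) this pair is equivalent to the pair $u,v$. Therefore
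$$P_{z_{1,2k+2}}=\zeta^{-1}P_{z_{1,2k}}P_{2k+1}^{-1}P_{2k+2}.$$
By induction $N$ contains every $P_{z_{1,2k}}$. This includes $P_n$, and $P_w$ when $g\ge2$.

Lemma 12 now shows that the generators of $\Gamma$ and their inverses conjugate $N$ into itself. Since $c_n=P_n^{-1}T_{x_n}$, we get $G=N\Gamma$. As $\mathcal M(F_{n+1})=K\rtimes\Gamma$, the map $\pi$ is bijective. ∎

### 3.3 Adding a handle

Now assume Theorem 11 for $m<n=2g+1$. In this subsection and in Section 4 we put
$$G=G_n,\qquad F=F_{n-1},\qquad x=x_n,\qquad y=x_{n-1},\qquad \gamma=\gamma_{n-1},\qquad c=c_{n-1}.$$
The group $G$ acts on curves and arcs through $\pi$.

Let $H$ be the image of $G_{n-1}$ in $G$. Then $\pi$ maps $H$ isomorphically onto the stabilizer of $x$. An element of $H$ that fixes $\gamma$ also fixes $y=c(x)$. It therefore comes from $G_{n-2}$, and commutes with $c$ by (M1). By (F1), $H$ is transitive on the curves that meet $x$ once.

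**Definition 3.** A coset $\xi=fH$ *lies over* the arc $f(x)$. For a curve $\alpha$ meeting this arc at most once, we define a lift $T_\alpha^\xi\in G$ of $T_\alpha$.

- If $\alpha$ misses the arc, $T_\alpha^\xi$ is the unique lift in $fHf^{-1}$.
- If $\alpha$ meets it once, choose $f\in\xi$ with $f(\gamma)=\alpha$ and put $T_\alpha^\xi=f*c$.

By the preceding paragraph the lifts are well defined, and $f*T_\alpha^\xi=T_{f(\alpha)}^{f\xi}$ for all $f\in G$.

Form a graph on $G/H$ by joining $\xi$ to $(T_\alpha^\xi)^{\pm1}\xi$ whenever $\alpha$ meets the arc under $\xi$ once. The graph is $G$-invariant. It is connected, because $H$ and $c$ generate $G$.

For each pair of arcs $z<z'$ there is exactly one curve $\alpha$ meeting $z'$ once with $T_\alpha(z')=z$, namely $\langle z^{-1}z'\rangle$. Conversely, every curve meeting an arc once arises in this way. So each edge of $L$ has exactly one lift at each coset over either endpoint. In other words, our graph is a covering of the 1-skeleton of $L$.

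Let $\xi_0=H$ and $\xi_1=cH$, which lie over $x$ and $y$. Inside $F$ the arc $y$ runs along $\gamma$.

**Definition 4.** A curve $\alpha\subset F$ meeting $\gamma$ at most once is *good* if $T_\alpha^{\xi_0}=T_\alpha^{\xi_1}$.

**Lemma 15.** *If $\alpha$ misses $\gamma$, it is good. If $\alpha$ meets $\gamma$ once, it is good exactly when $h=T_\alpha^{\xi_0}$ is braided with $c$.*

*Proof.* We have $T_\alpha^{\xi_1}=c*T_{c^{-1}(\alpha)}^{\xi_0}$. In the first case this is $c*h=h$. In the second case $c^{-1}(\alpha)=h(\gamma)$, so $T_\alpha^{\xi_1}=(ch)*c$. This equals $h$ exactly when $chc=hch$. ∎

**Proposition 16.** *If every curve in $F$ that meets $\gamma$ once is good, then Theorem 11 holds for $m=n$.*

*Proof.* We show that triangles of $L$ lift to closed paths. Using the action of $G$, it suffices to treat a triangle $z<y<x$, starting from $\xi_0$.

The curve $\alpha=\langle z^{-1}y\rangle$ misses $x$ and meets $y$ once, so it is good. Put $h=T_\alpha^{\xi_0}=T_\alpha^{\xi_1}$. Then $h\xi_1$ is the neighbour of $\xi_1$ over $z$. It is also a neighbour of $h\xi_0=\xi_0$. So the triangle closes.

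Our graph therefore extends to a connected covering of $L$, which has one sheet by Theorem 5. Thus $G/H\to\Gamma/\pi(H)$ is bijective. Since $\pi$ is injective on $H$, it is an isomorphism. ∎

## 4 Reduction to the three relations

It remains to verify the hypothesis of Proposition 16.

Goodness is preserved by the elements of $H$ that fix $\gamma$. Cutting $F$ along $\gamma$ turns a curve meeting $\gamma$ once into a proper arc in $F_{n-2}=S_{g-1,1}$. By (F1) there are just the following orbits of such curves.

- The curves that do not separate $F$ form one orbit if $g\ge2$. It contains $\gamma_{n-2}$, so **they are all good** by (M1).
- The curves that separate $F$ are classified by the genus on a given side. Their orbits are represented by disjoint curves $\alpha_0,\dots,\alpha_{g-1}$. Here $\alpha_0$ and $\alpha_{g-1}$ are parallel to the two boundary curves of $F$, and $\alpha_i,\alpha_{i+1}$ bound a torus with two holes.

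The next lemma transfers relations from the known group $H$ to the lifts at $\xi_1$.

**Lemma 17.** *Let $W\subset F$ be a connected subsurface such that $S\setminus W$ is connected and has positive genus. Suppose that $y$ crosses $W$ in a single segment, joining two different boundary curves. Consider twists along curves in $W$ that meet $y$ at most once. Every relation among them in $\Gamma$ also holds among their lifts at $\xi_1$.*

*Proof.* Cut $S\setminus W$ along the two remaining segments of $y$. They join $\partial S$ to two different boundary curves of $W$, so the result is still connected and of positive genus. In it, choose an arc $z$ from the sector between the ends of $y$ to the last sector, such that some closed curve outside $W$ meets $z$ once. Then $y<z$.

A curve $\alpha\subset W$ meeting $y$ once has $[\alpha]\ne0$, and the closed curve just mentioned shows that $[\alpha]\neq[z]$. So $\alpha$ does not separate the surface cut along $z$.

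Let $\xi$ be the neighbour of $\xi_1$ over $z$. The pair $(\xi,\xi_1)$ is a translate of $(\xi_0,\xi_1)$. We know that curves missing $\gamma$ and nonseparating curves are good. Hence $T_\alpha^{\xi_1}=T_\alpha^\xi$ for every curve $\alpha$ under consideration. All these lifts lie in the stabilizer of $\xi$, on which $\pi$ is injective. ∎

**Proposition 18.** *All the curves $\alpha_i$ are good.*

*Proof.* If $g=1$, the only curve is $\gamma_1$, which is good by (M1). If $g=2$, the curves are $\beta$ and $\beta'$, with lifts $b$ and $b'$ in $H$. They are good by (M1) and Lemma 9.

Let $g\ge3$, and let $W$ be the torus with two holes between $\alpha_i$ and $\alpha_{i+1}$. Its complement in $S$ is connected, of genus $g-2$. Relation (F3) expresses $T_{\alpha_i}T_{\alpha_{i+1}}$ through twists along three nonseparating curves in $W$. By (F1) we may choose these to meet $\gamma$ at most once, so they are good.

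The relation holds for the lifts at $\xi_0$, which lie in $H$. It holds for the lifts at $\xi_1$ by Lemma 17. Hence $\alpha_i$ is good if and only if $\alpha_{i+1}$ is. It now suffices to show that one boundary curve of $F$ is good.

**Case $g\ge4$.** Choose a sphere with four holes $W\subset F$ that has $\alpha_0$ as a boundary curve and has connected complement in $F$. By (F1) we may arrange that $\gamma$ crosses $W$ in one segment, from $\alpha_0$ to another boundary curve, and meets each inner curve at most once.

The six curves of the lantern relation other than $\alpha_0$ do not separate $F$, so they are good. The surface $S\setminus W$ is connected, of genus $g-3>0$. So the lantern relation holds both at $\xi_0$ and at $\xi_1$, and $\alpha_0$ is good.

**Case $g=3$.** Here we use (M3). Let $\omega=c_6c_5\cdots c_1$. By (M1), $\omega*c_{i+1}=c_i$ for $i\le5$, and $\omega*d_{1,2}=b$. Conjugating (M3) by $\omega$ therefore shows that $h=\omega*d_3$ lies in $H$. By Lemma 10, $h$ is the lift of the twist along $\omega(\delta_3)=\langle z_{1,6}\rangle$, a boundary curve of $F$. In particular $h$ is central in $H$.

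The braid relations give
$$(c_k\cdots c_1)*c_1=(c_{k-1}\cdots c_1)^{-1}*c_k .$$
For $k=4$ the right side is braided with $b$, so $c_1$ is braided with $d_{1,2}$. Now $d_3$ is conjugate to $d_{1,2}$ by $bc_4c_3c_1^{-1}t_2$, which commutes with $c_1$. So $c_1$ is braided with $d_3$.

Hence $h$ is braided with $\omega*c_1=(c_5\cdots c_1)^{-1}*c_6$. Since $h$ commutes with $c_1,\dots,c_5$, it is braided with $c_6$. By Lemma 15 the boundary curve is good. ∎

Propositions 14, 16 and 18 complete the induction. This proves Theorem 11, and with it Theorems 1 and 2.

## 5 Mapping class group of a closed surface

Let $g\ge2$. For an arc $z$, let $z^-$ be the curve that bounds a pair of pants containing $z$ together with $\langle z\rangle$ and $\partial S$. By (F5), the kernel of $\mathcal M_{g,1}\to\mathcal M_{g,0}$ is generated by $T_{\partial S}$ and the elements $T_zT_{z^-}^{-1}$. The latter are all conjugate.

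For $z=z_{2,n}$ we have $\langle z\rangle=\delta_g$. The curve $z^-$ is the other boundary curve of a neighbourhood of $\gamma_2\cup\dots\cup\gamma_{2g}$. Since $x_n=z_{1,2g}$, it is
$$z^-=\langle x_2x_3^{-1}\cdots x_n^{-1}\rangle=\langle x_1\rangle .$$
By (2), $c_{2g}\cdots c_1$ takes $\delta_g$ to $\langle z_{1,2g}\rangle=\langle x_n\rangle$, and $c_1\cdots c_{2g}$ takes $x_n$ to $x_1$. So, by Lemma 10, (M4) says precisely that $T_z=T_{z^-}$. It thus holds in $\mathcal M_{g,0}$, and it implies the same relation for every arc.

Finally, take $u,v,w$ as in Section 3.2. The curves $\partial S,\langle u\rangle,\langle v\rangle,w^-$ bound a sphere with four holes, with inner curves $u^-,v^-,\langle w\rangle$. Modulo (M4) its lantern relation becomes
$$T_{\partial S}T_uT_vT_{w^-}=T_uT_vT_{w^-}.$$
So (M4) also kills $T_{\partial S}$. This proves Theorem 3. ∎

## 6 Cut-system complex

Theorem 4 was not needed above. We now deduce it from Theorem 5.

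A *cut system* on $S=S_{g,r}$ is an isotopy class of $g$ disjoint curves with connected complement. The cut systems are the vertices of the complex $X$ of [10, 17]. An edge replaces one curve by a curve that meets it once and misses the others. The 2-cells are attached along three kinds of closed paths, in which we list only the curves that change.

- *Triangles* $\{\alpha\},\{\alpha'\},\{\alpha''\}$, where the three curves meet pairwise once.
- *Squares* $\{\alpha,\varepsilon\},\{\alpha',\varepsilon\},\{\alpha',\varepsilon'\},\{\alpha,\varepsilon'\}$, where $\alpha$ meets $\alpha'$ once and $\varepsilon$ meets $\varepsilon'$ once.
- *Pentagons* $\{\varepsilon_1,\varepsilon_3\},\{\varepsilon_1,\varepsilon_4\},\{\varepsilon_2,\varepsilon_4\},\{\varepsilon_2,\varepsilon_5\},\{\varepsilon_3,\varepsilon_5\}$, where cyclically consecutive $\varepsilon_i$ meet once.

All other pairs of curves involved are disjoint.

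*Proof of Theorem 4.* We use induction on $g$. In genus 0 the complex is a point. If $S$ is closed, we take arcs in $S$ minus an open disk.

For a nonseparating curve $\alpha$, the cut systems containing $\alpha$ form a copy $X_\alpha$ of the complex of $S$ cut along $\alpha$. By induction it is connected and simply connected. If $\alpha,\alpha'$ meet once, then $X_\alpha$ and $X_{\alpha'}$ are joined by the edges from $\{\alpha\}\cup C$ to $\{\alpha'\}\cup C$, where $C$ is any cut system of the complement of $\alpha\cup\alpha'$. Every nonseparating curve has the form $\langle x\rangle$, and linked arcs give curves meeting once. Since $L$ is connected, so is $X$.

We construct a section of the universal cover of $X$ over the 1-skeleton. Call a lift of $X_\alpha$ a *sheet over* $\alpha$. When $\alpha,\alpha'$ meet once, lifting one of the edges above *matches* the sheets over $\alpha$ with those over $\alpha'$. The matching does not depend on $C$, because the complex of all $C$ is connected by induction and squares lift to closed paths.

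**Step 1: sheets for arcs.** A neighbourhood of three pairwise linked arcs is a torus with two holes. If its complement is disconnected, let $C$ consist of cut systems of the two components. Otherwise let $C$ consist of a cut system of the complement and one boundary curve of the torus. In both cases $C$ completes each of the three curves to a cut system, and we obtain a triangle of $X$.

So matching around a triangle of $L$ is the identity. By Theorem 5 we can choose a sheet $\sigma(x)$ over $\langle x\rangle$, for every arc $x$, so that linked arcs have matched sheets.

**Step 2: $\sigma(x)$ depends only on $\alpha=\langle x\rangle$.** The arc $x$ runs along a *tether*, a simple path from $p$ to $\alpha$, then around $\alpha$ and back. We compare different tethers.

Suppose two tethers are disjoint and reach $\alpha$ from opposite sides. Sliding their endpoints together along $\alpha$ gives an arc $y$ linked with both corresponding arcs. Both sheets are matched with $\sigma(y)$, so they are equal.

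Suppose two disjoint tethers reach $\alpha$ from the same side. Every component of the complement of $\alpha$ and the tethers touches $p$. So there is a tether to the opposite side disjoint from both, and the sheets are again equal.

Any two tethers are joined by a sequence in which consecutive ones are disjoint, by the first surgery in the proof of Lemma 8. So we may write $\sigma(\alpha)$. Two curves meeting once come from linked arcs, obtained from a path joining $p$ to their common point. Their sheets are therefore matched.

If $S$ is closed, we must also allow $\alpha$ to move across the removed disk. Some curve meets both positions of $\alpha$ once, so the sheet is unchanged.

**Step 3: the sheets agree.** Suppose that a cut system contains $\alpha$ and $\alpha'$. Cutting along its other curves leaves a surface of genus 2. By (F1) it contains a pentagon configuration with $\varepsilon_1=\alpha$ and $\varepsilon_3=\alpha'$. (In the genus 2 model of Section 3.1, take $\gamma_1,\dots,\gamma_4,\langle x_1^{-1}x_5\rangle$.)

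Lift the pentagon, starting in $\sigma(\varepsilon_1)$. Its first edge stays in this sheet, and the second passes to $\sigma(\varepsilon_2)$. The third stays there, the fourth passes to $\sigma(\varepsilon_3)$, and the fifth stays there. The lift is closed, so $\sigma(\alpha)$ and $\sigma(\alpha')$ contain the same lift of the given cut system.

The sheets thus determine one lift of every vertex. By the matching, every edge of $X$ lifts to an edge between the chosen vertices. This is the required section, so $X$ is simply connected. ∎

## References

1. S. Benvenuti, *Finite presentations for the mapping class group via the ordered complex of curves*, Adv. Geom. 1 (2001) 291–321.
2. K. S. Brown, *Presentations for groups acting on simply-connected complexes*, J. Pure Appl. Algebra 32 (1984) 1–10.
3. J. Crisp, L. Paris, *Artin groups of type B and D*, Adv. Geom. 5 (2005) 607–636.
4. B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.
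5. S. Gervais, *A finite presentation of the mapping class group of a punctured surface*, Topology 40 (2001) 703–725.
6. J. Harer, *The second homology group of the mapping class group of an orientable surface*, Invent. Math. 72 (1983) 221–239.
7. J. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985) 215–249.
8. O. Harr, M. Vistrup, N. Wahl, *Disordered arcs and Harer stability*, arXiv:2211.03858.
9. A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991) 189–194.
10. A. Hatcher, W. Thurston, *A presentation for the mapping class group of a closed orientable surface*, Topology 19 (1980) 221–237.
11. A. Hatcher, K. Vogtmann, *Tethers and homology stability for surfaces*, Algebr. Geom. Topol. 17 (2017) 1871–1916.
12. S. Hirose, *A complex of curves and a presentation for the mapping class group of a surface*, Osaka J. Math. 39 (2002) 795–820.
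13. C. Labruère, L. Paris, *Presentations for the punctured mapping class groups in terms of Artin groups*, Algebr. Geom. Topol. 1 (2001) 73–114.
14. B. Perron, J.-P. Vannier, *Groupe de monodromie géométrique des singularités simples*, Math. Ann. 306 (1996) 231–245.
15. M. Wada, *Group invariants of links*, Topology 31 (1992) 399–406.
16. B. Wajnryb, *A simple presentation for the mapping class group of an orientable surface*, Israel J. Math. 45 (1983) 157–174; errata with J. Birman, Israel J. Math. 88 (1994) 425–427.
17. B. Wajnryb, *An elementary approach to the mapping class group of a surface*, Geom. Topol. 3 (1999) 405–466.
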